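\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sub}{(\mathrm{Sub})}
\newcommand{\Sup}{(\mathrm{Sup})}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the phase transition for bootstrap percolation\\
on the stochastic block model with $k$ communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Torrisi, Garetto and Leonardi showed that bootstrap percolation on the stochastic block model
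either stops at an explicit size, of the order of the number of seeds, or activates almost
every node, with exponentially small error probabilities in both regimes. We give a short
proof of this result for any number of communities, and without their assortativity
assumption. The vector of final sizes is the least fixed point of a monotone random map with
binomial marginals. One union bound over the possible values of this vector settles the
super-critical regime, and evaluating the map at one more point settles the sub-critical regime.
\end{abstract}

\section{Introduction}

In bootstrap percolation with threshold $r\geq 2$, some nodes of a graph, the seeds, are active
from the start, and any other node turns permanently active once $r$ of its neighbors are
active. The basic problem is to determine how many nodes are active in the end.

The process goes back to \cite{CLR}. Among random graphs, it has been studied on regular graphs
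\cite{BP} and on graphs with prescribed degrees \cite{Amini}. Its phase transition on the
Erd\H{o}s--R\'enyi graph was established by Janson, {\L}uczak, Turova and Vallier \cite{JLTV}.
For that graph, Kang and Makai \cite{KM} gave a simpler proof with exponential error bounds,
based on a martingale and a giant component, and large deviation principles were obtained in
\cite{TGL19}. Graphs made of clusters of equal size, with random thresholds, are considered in
\cite{BG}. On sparse inhomogeneous graphs, the final size is described in \cite{DL} by a least
fixed point, through the differential equation method.

Our subject is the theorem of Torrisi, Garetto and Leonardi \cite[Theorems 3.2 and 3.3]{TGL18}
on the stochastic block model (SBM) with $k$ communities; the journal version \cite{TGL23}
treats $k=2$. Their proof explores the active nodes one at a time, and so needs a strategy that
says which community to explore next. In \cite{TGL18} the strategy follows a curve built from
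the solution of a Cauchy problem and a Perron--Fr\"obenius eigenvector. Several forms of the
critical conditions are shown to be equivalent, and the super-critical process is tracked
through successive ranges of time, with estimates taken from \cite{TGL19}.

In this paper we prove the same theorem, with the same limit and error bounds of the same form,
by looking only at where the process ends. The vector $U$ that counts the finally active nodes
of each community is the least solution of $A(u)=u$, where $A$ is a monotone random map. For a
deterministic $u$, the event $A(u)=u$ is exponentially unlikely unless $EA(u)$ is close to $u$.
A compactness argument locates all such $u$, at all scales at once, and a union bound excludes
the others. No strategy, differential equation, spectral theory or martingale is needed. Apart
from textbook facts, the only result we quote is the Chernoff bound.

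Several ingredients are known. The map $A$ is a multi-index form of the binomial chain of
Sellke \cite{Sellke} and Scalia-Tomba \cite{Scalia}, which was applied to bootstrap percolation
in \cite{JLTV}. Reading a multitype final size as the smallest solution of a random system of
equations is a familiar device for epidemics \cite{BC} and branching forests \cite{CL}. The
marks and the limit function $\rho$ used below are those of \cite{TGL18}, where the
sub-critical process is also bounded from above by a box. Chernoff and union bounds are the
main tools of \cite{TGL19,TGL18} as well. Our contribution is to apply them to the endpoint in
place of the trajectory, by means of Lemma \ref{le:near}.

Section \ref{sec:SBM} describes the model, the map $A$ and the assumptions. Section
\ref{sec:main} states the results. Section \ref{sec:constant} compares our formula for the
sub-critical limit with that of \cite{TGL18}. The proofs are collected in Section
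\ref{sec:proofs}.

\section{The stochastic block model}\label{sec:SBM}

\subsection{Description of the model}

Fix integers $k\geq1$ and $r\geq 2$. The $n$ nodes are split into communities $G_1,\ldots,G_k$
of sizes $n_1,\ldots,n_k$. A node of $G_i$ and a different node of $G_j$ are adjacent with
probability $q_{ij}=q_{ji}$, independently over pairs, and we put $p_i:=q_{ii}$. In $G_i$ there
are $a_i$ seeds, chosen uniformly and independently of the graph; by symmetry we may regard
them as fixed. In each round, all the nodes with at least $r$ active neighbors become active.

The \emph{profile} of a set of nodes is the vector of the sizes of its intersections with
$G_1,\ldots,G_k$. Profiles belong to $\cB:=\prod_{i}\{0,\ldots,n_i\}$. We write
$|u|:=\sum_i u_i$, and inequalities between vectors, strict or not, are meant in every
coordinate. Let $U$ be the profile of the final active set, and $A_n^*:=|U|$ its size.

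To every node $v\in G_i$ that is not a seed we attach marks $I_v(j,s)$, $1\leq j\leq k$,
$1\leq s\leq n_j$. These are Bernoulli variables with mean $q_{ij}$, and all the marks are
independent. For $u\in\cB$, put
\[
M_v(u):=\sum_{j=1}^k\sum_{s=1}^{u_j}I_v(j,s).
\]
Let $\cA(u)$ consist of the seeds and of the other nodes $v$ with $M_v(u)\geq r$, and let
$A(u)\in\cB$ be its profile. Both are non-decreasing in $u$. For each deterministic $u$,
\begin{equation}\label{eq:bin}
A_i(u)-a_i\ \text{ has law }\ \Bin(n_i-a_i,b_i(u)),\qquad
b_i(u):=P\Big(\sum_{j=1}^k\Bin(u_j,q_{ij})\geq r\Big),
\end{equation}
the $k$ binomials in the sum being independent. We set
\[
R_i(u):=EA_i(u)-u_i=a_i+(n_i-a_i)b_i(u)-u_i.
\]
The next proposition, proved in Subsection \ref{subsec:coupling}, is all that we need to know
about the dynamics.

\begin{Proposition}\label{prop:coupling}
The SBM and the marks can be defined on one probability space so that:
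\begin{itemize}
\item[$(i)$] $A(U)=U$;
\item[$(ii)$] $U\leq u$ for every $u\in\cB$ with $A(u)\leq u$.
\end{itemize}
\end{Proposition}

\subsection{Assumptions on the parameters}\label{subsec:assumptions}

Except for $k$ and $r$, the parameters depend on $n$, and limits refer to $n\to\infty$. We
write $f\ll h$ for $f=o(h)$. For all $i,j$ we assume
\begin{equation}\label{eq:ratios}
\frac{n_i}{n_j}\to\nu_{ij}\in(0,\infty),\qquad
\frac{p_i}{p_j}\to\mu_{ij}\in(0,\infty),\qquad
\frac{q_{ij}}{p_i}\to\gamma_{ij}\in[0,\infty),
\end{equation}
\begin{equation}\label{eq:range}
n_i^{-1}\ll p_i\ll n_i^{-1/r}.
\end{equation}
The number of seeds is measured on the scale
\[
g_i:=\Big(1-\frac1r\Big)\Big(\frac{(r-1)!}{n_ip_i^r}\Big)^{1/(r-1)},
\]
and we assume
\begin{equation}\label{eq:seeds}
a_i/g_i\to\alpha_i\in[0,\infty),\qquad\alpha_1>0.
\end{equation}
By \eqref{eq:ratios}, $g_j/g_i\to(\nu_{ij}\mu_{ij}^r)^{1/(r-1)}\in(0,\infty)$. Hence the limits
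\[
\chi_{ij}:=\lim\frac{q_{ij}g_j}{p_ig_i}=\gamma_{ij}(\nu_{ij}\mu_{ij}^r)^{1/(r-1)}
\]
exist, and $\chi_{ii}=1$. Our last assumption is that
\begin{equation}\label{eq:irr}
\text{the matrix $\chi=(\chi_{ij})$ is irreducible.}
\end{equation}
Conditions \eqref{eq:ratios}--\eqref{eq:irr} are in force from now on. They are the hypotheses
of \cite{TGL18}, minus the ordering of the $\alpha_i$ and the assortativity condition
$q_{ij}\leq\min\{p_i,p_j\}$. (For $k=2$, the latter is also absent from \cite{TGL23}.)

With $\kappa:=r^{-1}(1-r^{-1})^{r-1}$, the definition of $g_i$ reads
\begin{equation}\label{eq:g}
n_ip_i^rg_i^{r-1}=r!\,\kappa.
\end{equation}
Since $n_ip_i^r\to0$ and $n_ip_i\to\infty$, it follows that
\begin{equation}\label{eq:scales}
g_i\to\infty,\qquad p_ig_i\to0,\qquad g_i/n_i\to0.
\end{equation}
In particular, $a_i=o(n_i)$.

\section{Main results}\label{sec:main}

\subsection{The case of one community: a quick review}

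For $k=1$ the SBM is the Erd\H{o}s--R\'enyi graph, and the outcome depends on the function
$\alpha_1-x+\kappa x^r$. Its minimum over $[0,\infty)$ equals $\alpha_1-1$ and is attained at
$r/(r-1)$. By \cite[Theorem 3.1]{JLTV}, if $\alpha_1<1$ then $A_n^*/g_1$ converges in
probability to the smallest non-negative zero of this function. If $\alpha_1>1$ there is no
such zero, and $A_n^*/n\to1$ in probability. The case of general $k$ has the same form.

\subsection{Phase transition on the SBM}

For $x\in[0,\infty)^k$ define
\[
F_i(x):=\alpha_i+\kappa\Big(\sum_{j=1}^k\chi_{ij}x_j\Big)^r,\qquad \rho_i(x):=F_i(x)-x_i.
\]
The map $F=(F_1,\ldots,F_k)$ is non-decreasing, and each $\rho_i$ is convex. By a \emph{zero}
of $\rho=(\rho_1,\ldots,\rho_k)$ we mean a point $x\in[0,\infty)^k$ with $\rho(x)=0$. As in
\cite{TGL18}, put
\[
\cD:=\Big\{x\in[0,\infty)^k:\ (\chi x)_i\leq\frac{r}{r-1}\ \text{ for all $i$}\Big\},\qquad
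\cD_\rho:=\{x\in\cD:\ \rho_1(x)=\cdots=\rho_k(x)\},
\]
and consider the sub-critical and super-critical conditions (with $\min\emptyset:=+\infty$)
\[
\Sub:\ \min_{x\in\cD_\rho}\rho_1(x)<0,\qquad\qquad\Sup:\ \min_{x\in\cD_\rho}\rho_1(x)>0.
\]
The following two lemmas are proved in Subsection \ref{subsec:lemmas}.

\begin{Lemma}\label{le:mean}
Let $u=u(n)\in\cB$, and suppose that $u_j/g_j\to x_j<\infty$ for all $j$, along some sequence
of values of $n$. Then $R_i(u)/g_i\to\rho_i(x)$ for all $i$, along the same sequence.
\end{Lemma}

\begin{Lemma}\label{le:least}
Suppose that the set $\{x\geq0:\rho(x)\leq0\}$ is not empty. Then it has a least element $z$.
This point is a zero of $\rho$, and it belongs to $\cD$.
\end{Lemma}

Under $\Sub$ there is a point $y\geq 0$ with $\rho(y)<0$, so the least zero $z$ exists. We then set
\begin{equation}\label{eq:xstar}
x_*:=\sum_{i=1}^k z_i\,(\nu_{1i}\mu_{1i}^r)^{1/(r-1)}.
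\end{equation}
The two theorems below are the main results of \cite{TGL18}.

\begin{Theorem}\label{th:sub}
Assume \eqref{eq:ratios}--\eqref{eq:irr} and $\Sub$. For every $\eps>0$ there is $c(\eps)>0$ with
\[
P\Big(\Big|\frac{A_n^*}{g_1}-x_*\Big|>\eps\Big)=O(\e^{-c(\eps)g_1}).
\]
A bound of the same form holds for $P(|U_i/g_i-z_i|>\eps)$, $i=1,\ldots,k$.
\end{Theorem}

\begin{Theorem}\label{th:sup}
Assume \eqref{eq:ratios}--\eqref{eq:irr} and $\Sup$. For every $\eps>0$ there is $c(\eps)>0$ with
\[
P\Big(\Big|\frac{A_n^*}{n}-1\Big|>\eps\Big)=O(\e^{-c(\eps)g_1}).
\]
\end{Theorem}

If $g_1\gg\log n$ these bounds are summable, and the Borel--Cantelli lemma gives the following.

\begin{Corollary}
Assume \eqref{eq:ratios}--\eqref{eq:irr} and $g_1\gg\log n$, which holds for instance if
$p_1=O(n^{-s})$ with $s>1/r$. Then, almost surely, $A_n^*/g_1\to x_*$ under $\Sub$, and
$A_n^*/n\to1$ under $\Sup$.
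\end{Corollary}

\subsubsection{An informal outline of the proofs}

By Proposition \ref{prop:coupling}$(i)$, the process can end at $u$ only if $A(u)=u$. This has
probability exponentially small in $|u|$ unless $R(u)$ is small compared with $|u|$. The latter
happens in only two situations: $u$, rescaled, is close to a zero of $\rho$, or $|u|$ is close
to $n$. Under $\Sup$ there are no zeros, so almost all the nodes are activated. Under $\Sub$,
convexity gives a point just above $z$ at which $\rho<0$. By Proposition
\ref{prop:coupling}$(ii)$ the process is unlikely to pass that point, so it ends close to $z$.

\section{Description of the constant $x_*$ in terms of a Cauchy problem}\label{sec:constant}

In \cite{TGL18} the constant $x_*$ is given by formula \eqref{eq:xstar}, with $z$ replaced by
the terminal point of a trajectory. The two points coincide. This fact is not used in the
proofs of the theorems; it only confirms that our statement is the same as theirs.

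The trajectory is defined as follows. Join $i$ and $j$ when $\chi_{ij}>0$, which is a symmetric
relation, and let $d_i$ be the distance from $i$ to $1$ in the resulting connected graph. Let
$\chi_{\min}$ be the smallest positive entry of $\chi$, and put
\[
\beta_0:=\frac{\alpha_1}{2},\qquad\beta_h:=\frac{\kappa}{2}(\chi_{\min}\beta_{h-1})^r,\qquad
x^0:=(\beta_{d_1},\ldots,\beta_{d_k}).
\]
Let $\cE$ be the closure of the connected component of $\{x\in\cD:\rho(x)\geq0\}$ containing
$x^0$. One follows the solution of
\begin{equation}\label{eq:cauchy}
x'(\tau)=\rho(x(\tau)),\qquad x(0)=x^0,
\end{equation}
until it leaves the interior of $\cE$, and lets $\tau\to\infty$ if it never does.

\begin{Proposition}\label{prop:cauchy}
Under $\Sub$, the solution of \eqref{eq:cauchy} stays in the interior of $\cE$ for all
$\tau\geq0$, and it converges to $z$.
\end{Proposition}

\section{Proofs}\label{sec:proofs}

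\subsection{Preliminaries}

Given $\eps>0$, we call $u\in\cB$ \emph{$\eps$-admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] $|u|\geq(1-\eps)n$;
\item[(b)] $\rho$ has a zero $x$ such that $|u_i/g_i-x_i|\leq\eps$ for all $i$.
\end{itemize}
We use two more lemmas, also proved in Subsection \ref{subsec:lemmas}. The first is the
Chernoff bound in our notation, and the second is deterministic.

\begin{Lemma}\label{le:chernoff}
Let $u\in\cB\setminus\{0\}$ and $\delta\in(0,1]$.
If $R_i(u)\geq\delta|u|$, then $P(A_i(u)\leq u_i)\leq\e^{-\delta^2|u|/4}$.
If $R_i(u)\leq-\delta|u|$, then $P(A_i(u)\geq u_i)\leq\e^{-\delta^2|u|/4}$.
\end{Lemma}

\begin{Lemma}\label{le:near}
For every $\eps>0$ there is $\delta\in(0,1]$ such that, for all large $n$, every $u\in\cB$ with
$\max_i|R_i(u)|\leq\delta|u|$ is $\eps$-admissible.
\end{Lemma}

Together they give a bound that is valid in every regime, the critical one included.

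\begin{Proposition}\label{prop:dichotomy}
For every $\eps>0$ there is $c>0$ such that
\[
P(\text{$U$ is not $\eps$-admissible})=O(\e^{-cg_1}).
\]
\end{Proposition}

\begin{proof}
Take $\delta$ from Lemma \ref{le:near} and let $n$ be large. If $u\neq0$ is not
$\eps$-admissible, then $|R_i(u)|>\delta|u|$ for some $i$. By Proposition
\ref{prop:coupling}$(i)$ and Lemma \ref{le:chernoff},
\[
P(U=u)\leq P(A_i(u)=u_i)\leq\e^{-\delta^2|u|/4}.
\]
We always have $|U|\geq a_1$, and at most $(t+1)^k$ profiles satisfy $|u|=t$. The probability
in question is therefore at most
\[
\sum_{t\geq a_1}(t+1)^k\e^{-\delta^2t/4}=O(\e^{-\delta^2a_1/5}).
\]
Finally, $a_1\geq\alpha_1g_1/2$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sub}}

Fix $\eps\in(0,1)$ and a point $y\geq0$ with $\rho(y)<0$. By Lemma \ref{le:least}, $z\leq y$.

\medskip\noindent{\it Step 1: upper bound.}
Let $w:=(1-\theta)z+\theta y$, with $\theta\in(0,1)$ so small that $w_i\leq z_i+\eps$ for all
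$i$. By convexity,
\[
\rho(w)\leq(1-\theta)\rho(z)+\theta\rho(y)<0.
\]
Put $\bar u_i:=\lfloor w_ig_i\rfloor$. Then $\bar u\in\cB$ for large $n$, and $|\bar u|$ is of
order $g_1$ because $w_1\geq z_1\geq\alpha_1>0$. By Lemma \ref{le:mean},
$R_i(\bar u)/g_i\to\rho_i(w)<0$. Hence there is $\delta\in(0,1]$ such that
$R_i(\bar u)\leq-\delta|\bar u|$ for all $i$ and all large $n$. Proposition
\ref{prop:coupling}$(ii)$ and Lemma \ref{le:chernoff} give, for some $c>0$,
\begin{equation}\label{eq:upper}
P(U\not\leq\bar u)\leq\sum_{i=1}^kP(A_i(\bar u)>\bar u_i)\leq k\,\e^{-\delta^2|\bar u|/4}
=O(\e^{-cg_1}).
\end{equation}

\noindent{\it Step 2: lower bound and conclusion.}
Suppose that $U\leq\bar u$ and that $U$ is $\eps$-admissible. Since $|\bar u|=o(n)$,
alternative (a) fails for large $n$. So (b) holds for some zero $x$, and $x\geq z$. Therefore
\[
z_i-\eps\leq x_i-\eps\leq U_i/g_i\leq w_i\leq z_i+\eps,\qquad i=1,\ldots,k.
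\]
By \eqref{eq:upper} and Proposition \ref{prop:dichotomy}, these inequalities fail with
probability $O(\e^{-c(\eps)g_1})$. This is the claim about the $U_i$. The claim about $A_n^*$
follows, because $\eps$ is arbitrary, $A_n^*/g_1=\sum_i(U_i/g_i)(g_i/g_1)$, and
$g_i/g_1\to(\nu_{1i}\mu_{1i}^r)^{1/(r-1)}$. \qed

\subsection{Proof of Theorem \ref{th:sup}}

If $\rho$ had a zero, Lemma \ref{le:least} would provide a zero $z\in\cD$. Then $z\in\cD_\rho$
and $\rho_1(z)=0$, against $\Sup$. So alternative (b) never holds, and Proposition
\ref{prop:dichotomy} says that $P(A_n^*<(1-\eps)n)=O(\e^{-c(\eps)g_1})$. Since $A_n^*\leq n$,
the theorem follows. \qed

\subsection{Proof of Proposition \ref{prop:coupling}}\label{subsec:coupling}

We build the graph from the marks while running the process. Let $\cH_h$ be the set of nodes
that are active after $h$ rounds; thus $\cH_0$ is the set of seeds, and we put
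$\cH_{-1}:=\emptyset$. Within each community, give the active nodes ranks $1,2,\ldots$ in order
of activation, breaking ties by a fixed order.

In round $h+1$, consider each pair formed by a node of $\cH_h\setminus\cH_{h-1}$, say the one
of rank $s$ in $G_j$, and a node $v\notin\cH_h$. Join them if and only if $I_v(j,s)=1$. All the
pairs between $\cH_h$ and its complement are now decided, so $\cH_{h+1}$ is determined. When
the process stops, decide the remaining pairs with new independent Bernoulli variables of the
appropriate means. Each pair is decided once, by a variable that has the correct mean, has not
been inspected before, and is selected using only the variables already inspected. Hence the
graph has the law of the SBM.

Let $u^{0}:=0$, and let $u^{h+1}$ be the profile of $\cH_h$. We claim that $\cH_h=\cA(u^h)$.
This is clear for $h=0$; assume it for $h$. A node $v\notin\cH_h$ has exactly $M_v(u^{h+1})$
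neighbors in $\cH_h$. As $u^h\leq u^{h+1}$, we obtain
\[
\cH_{h+1}=\cH_h\cup\cA(u^{h+1})=\cA(u^h)\cup\cA(u^{h+1})=\cA(u^{h+1}),
\]
which proves the claim. Thus $u^{h+1}=A(u^h)$. Since $u^h=U$ for large $h$, we get $(i)$. If
$A(u)\leq u$, then $u^h\leq u$ implies $u^{h+1}\leq A(u)\leq u$, and $(ii)$ follows by
induction. \qed

\subsection{Proofs of Lemmas \ref{le:mean}, \ref{le:least}, \ref{le:chernoff} and
\ref{le:near}}\label{subsec:lemmas}

\begin{proof}[Proof of Lemma \ref{le:mean}]
For every $u\in\cB$ we have
\begin{equation}\label{eq:sandwich}
\Big(1-\sum_{j=1}^ku_jq_{ij}\Big)\sigma_i(u)\leq b_i(u)\leq\sigma_i(u),\qquad
\sigma_i(u):=\sum_{r_1+\cdots+r_k=r}\ \prod_{j=1}^k\binom{u_j}{r_j}q_{ij}^{r_j}.
\end{equation}
Indeed, for $v\in G_i$, the quantity $\sigma_i(u)$ is the sum, over all choices of $r$ of the
marks in $M_v(u)$, of the probability that the chosen marks equal $1$. This gives the upper
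bound. For the lower bound, require also that all the other marks in $M_v(u)$ vanish, which
makes the events disjoint.

Now let $u_j/g_j\to x_j$. Then $\sum_ju_jq_{ij}=O(p_ig_i)\to0$. Since $g_j\to\infty$, we have
$\binom{u_j}{s}/g_j^s\to x_j^s/s!$ for each fixed $s\geq0$. By the multinomial theorem,
\[
\frac{b_i(u)}{(p_ig_i)^r}\to\sum_{r_1+\cdots+r_k=r}\ \prod_{j=1}^k
\frac{(\chi_{ij}x_j)^{r_j}}{r_j!}=\frac{(\chi x)_i^r}{r!}.
\]
By \eqref{eq:g}, $(n_i-a_i)(p_ig_i)^r/g_i\to r!\,\kappa$. Hence
$R_i(u)/g_i\to\alpha_i+\kappa(\chi x)_i^r-x_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:least}]
As $F$ is monotone, the sequence $0,F(0),F(F(0)),\ldots$ is non-decreasing and stays below
every $x\geq0$ with $F(x)\leq x$. Its limit $z$ satisfies $F(z)=z$ by continuity, so it is a
zero of $\rho$ and the least element of the set.

Suppose that $(\chi z)_i>r/(r-1)$ for some $i$. Then $z_i=F_i(z)>0$ and
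\[
\frac{\partial\rho_i}{\partial x_i}(z)=\big((1-r^{-1})(\chi z)_i\big)^{r-1}-1>0.
\]
Lowering $z_i$ slightly thus makes $\rho_i$ negative, and it does not raise $\rho_j$ for
$j\neq i$. This contradicts the minimality of $z$, so $z\in\cD$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:chernoff}]
For a binomial variable $X$ and $t>0$, the Chernoff bounds \cite[Theorem 2.1]{JLR} imply that
each of $P(X\leq EX-t)$ and $P(X\geq EX+t)$ is at most $\exp(-t^2/(2EX+2t/3))$. By
\eqref{eq:bin} we may take $X:=A_i(u)-a_i$ and $t:=|R_i(u)|$, so that $t\geq\delta|u|$. Then
$EX\leq|u|+t$, and the exponent satisfies
\[
\frac{t^2}{2EX+2t/3}\geq\frac{t^2}{2|u|+2t}\quad\text{if }R_i(u)<0,
\]
because in that case $EX\leq|u|$. If $R_i(u)>0$ we need the lower tail, for which the same
theorem gives the sharper bound $\exp(-t^2/(2EX))$, and $2EX\leq2|u|+2t$. In both cases the
probability is at most $\exp(-t^2/(2|u|+2t))$. Finally, $2|u|+2t\leq4t/\delta$, so
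$t^2/(2|u|+2t)\geq\delta t/4\geq\delta^2|u|/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:near}]
If the lemma fails for some $\eps$, then along a sequence $n\to\infty$ there are profiles
$u=u(n)$, none of them $\eps$-admissible, such that
\begin{equation}\label{eq:small}
R_i(u)=o(|u|),\qquad i=1,\ldots,k.
\end{equation}
Passing to a subsequence, we may assume that all the ratios $u_i/g_i$ and $u_i/n_i$ converge in
$[0,\infty]$, and that a fixed coordinate of $u$ is the largest one. There are three cases.

\medskip\noindent{\it Case 1: $|u|=O(g_1)$.}
Let $x_i:=\lim u_i/g_i<\infty$. By Lemma \ref{le:mean} and \eqref{eq:small}, $\rho(x)=0$. So
$u$ eventually satisfies (b), a contradiction.

\medskip\noindent{\it Case 2: $g_1\ll|u|\ll n$.}
Let $u_i\geq|u|/k$ be the largest coordinate, and put
$t:=\min\{u_i,\lfloor1/(2p_i)\rfloor\}$, so that $t\to\infty$. Apply \eqref{eq:sandwich} to the
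profile with $i$th coordinate $t$ and all others $0$. As $b_i$ is non-decreasing, for some
$c>0$ and all large $n$,
\[
b_i(u)\geq\frac12\binom{t}{r}p_i^r\geq c\min\{(|u|p_i)^r,1\}.
\]
By \eqref{eq:g},
\[
\frac{n_ib_i(u)}{|u|}\geq
c\min\Big\{r!\,\kappa\Big(\frac{|u|}{g_i}\Big)^{r-1},\ \frac{n_i}{|u|}\Big\}\to\infty.
\]
Since $a_i=o(n_i)$, this gives $R_i(u)/|u|\to\infty$, contradicting \eqref{eq:small}.

\medskip\noindent{\it Case 3: $|u|/n$ has a positive limit.}
The limits $\eta_i:=\lim u_i/n_i$ are not all zero. Suppose that $\eta_j>0$ and $\chi_{ij}>0$.
Then $u_jq_{ij}$ is of order $n_ip_i$ and tends to infinity, so $b_i(u)\to1$ by Chebyshev's
inequality. Thus $R_i(u)/n_i\to1-\eta_i$, and \eqref{eq:small} forces $\eta_i=1$. Since $\chi$
is irreducible and has a positive diagonal, $\eta_i=1$ for all $i$. So $u$ eventually satisfies
(a), again a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cauchy}}

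Let $x\geq0$ satisfy $x_j\geq x_j^0$ for all $j$ with $d_j<d_i$. Then $F_i(x)\geq2x_i^0$. For
$i=1$ this holds because $F_1\geq\alpha_1$. For $i\neq1$ it holds because $\chi_{ij}>0$ for some
$j$ with $d_j=d_i-1$. Taking $x=x^0$ gives $\rho(x^0)>0$. Taking $x=z=F(z)$ and using induction
on $d_i$ gives $z\geq2x^0$. So $x^0$ lies in the open set
\[
\mathcal O:=\{x:\ 0<x<z,\ \rho(x)>0\},
\]
which is contained in $\cD$ because $z\in\cD$. While the solution $x=x(\tau)$ is in
$\mathcal O$, it is increasing and
\[
\frac{\mathrm d}{\mathrm d\tau}\rho_i(x)
=\sum_{j=1}^k\frac{\partial F_i}{\partial x_j}(x)\rho_j(x)-\rho_i(x)\geq-\rho_i(x),\qquad
\frac{\mathrm d}{\mathrm d\tau}(z_i-x_i)=x_i-F_i(x)\geq-(z_i-x_i),
\]
where we used $F_i(x)\leq F_i(z)=z_i$. Hence neither $\rho_i(x)$ nor $z_i-x_i$ reaches $0$ in
finite time. The solution therefore exists for all $\tau\geq0$ and stays in the component of
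$\mathcal O$ containing $x^0$, which is an open subset of $\cE$. Being increasing and bounded,
it converges. Its limit is a zero of $\rho$ and is at most $z$, so it equals $z$. \qed

\end{document}
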